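\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ep}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\W}{\mathcal{W}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bj}{\boldsymbol{j}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bq}{\boldsymbol{q}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\title{Well-posedness and Gaussian fluctuations for the compressible Landau--Lifshitz equations in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The compressible Navier--Stokes--Fourier system with the random stress and heat flux of Landau and Lifshitz is analysed on the torus in any dimension $d$. The noise has intensity $N^{-1/2}$ and correlation length $\ep=N^{-1/\theta}$. For $\theta>d+1$, a unique smooth solution with positive density and temperature is shown to exist, with high probability, on any time interval on which the noise-free system has such a solution. The range extends to $\theta>d$, which is optimal, for isothermal fluids, in one dimension, and for one ratio of the viscosities. For $\theta>d+2$, the centred fluctuations converge to the Gaussian field predicted by Landau and Lifshitz, arbitrarily far from equilibrium. The main tools are fractional Sobolev spaces of high integrability, the effective viscous flux, and Young integration along fluid trajectories.
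\end{abstract}

\section{Introduction}

In 1957, Landau and Lifshitz~\cite{LL} proposed to describe thermal fluctuations in a compressible fluid by adding a random stress and a random heat flux to the Navier--Stokes--Fourier equations. The resulting Landau--Lifshitz--Navier--Stokes (LLNS) system is the original model of fluctuating hydrodynamics. Its linearisation underlies the theory of non-equilibrium correlations in fluids~\cite{OS}, and its nonlinear form is routinely simulated~\cite{BGW,Garcia}. The nonlinear system has no known meaning for space-time white noise, so the noise is given a small correlation length. Two questions then arise. Does a solution with positive density and temperature exist over macroscopic times as this length shrinks? If it does, are its fluctuations those of the linearised theory?

There are rigorous results for incompressible fluids~\cite{GHW,GSW,KRYZ} and for scalar conservation laws~\cite{DFG,GWZ}. As far as we know, both questions are open for compressible fluids. We answer them here, starting from an idea which Cornalba, Shardlow and Zimmer~\cite{CSZ} developed for an inertial Dean--Kawasaki model. They regularise the singular coefficient and compare the solution with the noise-free one in the weakest fractional Sobolev norm that controls the supremum. A sharp bound on the trace of the noise in that norm, together with a stopping time, then shows that the regularisation is unlikely ever to act.

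\subsection{Setting and main results}\label{ss:setting}

The unknowns are the density $\rho>0$, the velocity $\bu$ and the temperature $\Theta>0$ on $\T=[0,2\pi)^d$. The pressure $P(\rho,\Theta)$, the internal energy $e(\rho,\Theta)$ and the conductivity $\kappa(\Theta)$ are smooth functions, with $\partial_\Theta e>0$ and $\kappa>0$. The shear viscosity $\mu>0$ and the bulk viscosity $\zeta\geq0$ are constants, with $\zeta>0$ if $d=1$. We set
\[
\bj=\rho\bu,\quad E=\rho e+\tfrac12\rho|\bu|^2,\quad \Pi=\rho\bu\otimes\bu+PI,\quad
S(\bu)=\mu(\nabla\bu+\nabla\bu^T)+\lambda(\nabla\cdot\bu)I,
\]
where $\lambda=\zeta-2\mu/d$. The LLNS system is the It\^o equation
\begin{equation}\label{llns}
\left\{\begin{aligned}
&\partial_t\rho+\nabla\cdot\bj=0,\\
&\partial_t\bj+\nabla\cdot\Pi=\nabla\cdot\big(S(\bu)+N^{-1/2}\bs\big),\\
&\partial_tE+\nabla\cdot\big((E+P)\bu\big)=\nabla\cdot\big(S(\bu)\bu+\kappa\nabla\Theta+N^{-1/2}(\bs\bu+\bq)\big),
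\end{aligned}\right.
\end{equation}
where $N$ represents the number of molecules and
\[
\bs=\sqrt{\mu\Theta}\,\Big(\xi+\xi^T-\frac2d(\tr\xi)I\Big)+\sqrt{\frac{2\zeta\Theta}{d}}\,(\tr\xi)I,
\qquad \bq=\sqrt{2\kappa}\,\Theta\,\xi',\qquad (\xi,\xi')=Q_\ep\dot W.
\]
Here $W$ is a cylindrical Wiener process on $L^2(\T;\mathbb{R}^{d\times d}\times\mathbb{R}^d)$. The operator $Q_\ep$ is a convolution whose eigenvalues $\pi_n=\pi_{-n}\in\mathbb{R}$ satisfy
\begin{equation}\label{kernel}
|\pi_n|\leq C_m(1+\ep|n|)^{-m}\ \text{ for all }m,\qquad |1-\pi_n|\leq C\ep|n|,\qquad n\in\mathbb{Z}^d.
\end{equation}
Gaussian and von Mises kernels of width $\ep$ are admissible, and so is a spectral cut-off. In the \emph{isothermal} system, $\Theta$ is a constant and the last equation in~\eqref{llns} is dropped. All our proofs apply to it, with the corresponding component deleted.

We write $U=(\rho,\bj,E)$, and we write the noise in~\eqref{llns} as $N^{-1/2}\nabla\cdot(\Sigma(U)Q_\ep\dot W)$. We fix a smooth solution $\bar U$ of the noise-free system on $[0,T]\times\T$, with positive density and temperature. No smallness is assumed. A bar denotes evaluation at $\bar U$.

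A \emph{local solution} $(U,\tau)$ consists of a stopping time $\tau\leq T$ and an adapted process $U$ which solves~\eqref{llns} on $[0,\tau]$ with $U(0)=\bar U(0)$. We require that $U$ is continuous in every $H^n$ and that $\rho,\Theta>0$.

We set $\iota=0$ in each of the three cases
\begin{equation}\label{cases}
\text{the system is isothermal},\qquad d=1,\qquad \zeta=(1+2/d)\,\mu,
\end{equation}
and $\iota=1$ otherwise. We assume the scaling
\begin{equation}\label{scaling}
N\ep^\theta=1,\qquad \theta>d+\iota,\qquad\text{and we set}\quad \eta=(N\ep^d)^{-1/2}.
\end{equation}
Thus $\eta^{-2}$ is the number of molecules in a correlation volume.

\begin{theorem}[Well-posedness of LLNS on $\T$]\label{thm:1}
Assume~\eqref{scaling}. For $N$ large enough, there is a local solution $(U,\tau_*)$ of~\eqref{llns} with which every other local solution $(U',\tau')$ agrees on $[0,\tau_*\wedge\tau']$. For all $k\in\mathbb{N}_0$ and $\gamma,D>0$ there is $C$ such that, with probability at least $1-CN^{-D}$,
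\begin{equation}\label{main}
\tau_*=T\qquad\text{and}\qquad
\max_{|\alpha|\leq k}\ \sup_{[0,T]\times\T}\big|(\ep\partial)^\alpha(U-\bar U)\big|\leq N^\gamma\Big(\eta+\iota\,\frac{\eta^2}{\ep}\Big).
\end{equation}
\end{theorem}

The right-hand side of~\eqref{main} tends to zero when $\gamma$ is small. Let $\partial_t+A$ be the linearisation of the noise-free system at $\bar U$. The linear theory of Landau and Lifshitz is the Gaussian field $V$ driven by space-time white noise through
\begin{equation}\label{linear}
\mathrm{d}V+AV\dd t=\nabla\cdot(\Sigma(\bar U)\dd W),\qquad V(0)=0.
\end{equation}

\begin{theorem}[Gaussian fluctuations]\label{thm:2}
Let $\theta>d+2$, $b>d/2+2$ and $\gamma>0$. Define
\[
m_N=\E\big[(U-\bar U)\mathbf{1}_{\tau_*=T}\big],\qquad V_N=\sqrt N\,\big((U-\bar U)\mathbf{1}_{\tau_*=T}-m_N\big).
\]
Then, for all $t\leq T$,
\[
\E\|V_N(t)-V(t)\|^2_{H^{-b}}\leq C\Big(\frac{N^\gamma}{N\ep^{d+2}}+\ep^2\Big),\qquad
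\|m_N(t)\|_{H^{-2}}\leq\frac{CN^\gamma}{N\ep^{d+1}}.
\]
In particular, the shift $m_N$ does not affect the limit if $\theta>2d+2$.
\end{theorem}

We prove Theorem~\ref{thm:1} by the small-noise scheme of~\cite{CSZ}. In a Sobolev space of order $s$, the trace of the random flux is of order $N^{-1}\ep^{-(d+2s)}$. In the Hilbert scale one needs $s>d/2$ to control the supremum, which gives the threshold $2d$ of~\cite{CSZ}. Viscosity allows us to use $H^{s,p}$ with $p$ large, where any $s>0$ suffices. Only one nonlinear term, a part of the viscous energy flux, requires $s>1/2$. It causes no restriction in the cases~\eqref{cases}, and this explains the two thresholds in~\eqref{scaling}.

The main difficulty is the continuity equation, which has no diffusion. Classical estimates for the density grow like $\exp\int\|\nabla\bu\|_{L^\infty}\dd t$, while the natural size $\eta/\ep$ of the velocity gradient diverges for $\theta<d+2$. Our main new ingredient is Lemma~\ref{lem:flow}. It shows that the time integral of $\nabla(\bu-\bar\bu)$ along a trajectory is small in a H\"older norm of exponent larger than $1/2$. Young integration then gives Lipschitz bounds for the flow, and hence a transport estimate (Lemma~\ref{lem:tr}), uniformly in $\ep$. We combine this with the trace bound (Lemma~\ref{lem:nl}) and a parabolic estimate (Lemma~\ref{lem:par}) in Section~\ref{s:proof1}. Theorem~\ref{thm:2} is proved in Section~\ref{s:proof2}.

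\begin{rem}[Optimality]\label{rem:opt}
No solution converges uniformly to $\bar U$ if $\theta\leq d$. To see this, take any local solution, stop it when $\|U-\bar U\|_{L^\infty}$ reaches a small number $a$, and call the resulting time $\tau_a$. Apply It\^o's formula to $\|\bj-\bar\bj\|_{H^{-1}}^2$. The drift of $\bj-\bar\bj$ is $O(a)$ in $H^{-2}$, so it contributes $O(a^2)$.

The It\^o correction is at least $\eta^2/C$. Indeed, replacing $\Theta$ by $\bar\Theta$ changes its square root by $O(a\eta)$. After this replacement, each wave number with $C\leq|n|\leq1/(C\ep)$ contributes at least $1/(CN)$, by~\eqref{kernel}. Hence $\eta^2\,\E\tau_a\leq Ca^2$, and
\[
\Prob(\tau_a=T)\leq Ca^2N\ep^d.
\]
In the cases~\eqref{cases}, the threshold $\theta>d$ is therefore optimal, and so is the amplitude in~\eqref{main}, up to the factor $N^\gamma$.
\end{rem}

\subsection{Comparison with earlier work and open problems}

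The closest work on fluids is that of Gess, Sauerbrey and Wu~\cite{GSW}, who develop a solution theory for the incompressible Navier--Stokes--Fourier system with thermal noise. For incompressible isothermal fluids, large deviations and Gaussian limits are studied in~\cite{GHW} and~\cite{KRYZ}, respectively. The density is constant in these models. The theory of stochastic compressible fluids in~\cite{BF,BFH} concerns random body forces, rather than conservative fluxes with a vanishing correlation length.

For scalar parabolic equations, Dirr, Fehrman and Gess~\cite{DFG} and Gess, Wu and Zhang~\cite{GWZ} keep the solution away from the singularities of the noise coefficient under a condition which reads $\theta>d+2$ in our notation. Theorem~\ref{thm:1} goes below this threshold for a quasilinear hyperbolic--parabolic system. The model of~\cite{CSZ} is semilinear and has no convection, viscosity or temperature.

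Our results leave two gaps. Outside the cases~\eqref{cases}, we do not know whether Theorem~\ref{thm:1} holds for $d<\theta\leq d+1$. We also do not know whether Theorem~\ref{thm:2} holds for $\theta\leq d+2$. In addition, the proofs use that $\mu$ and $\zeta$ are fixed constants, so state-dependent or vanishing viscosities would need further ideas.

\subsection{Basic notation}\label{ss:notation}

We write $H^{s,p}=(1-\Delta)^{-s/2}L^p(\T)$ and $H^s=H^{s,2}$. Given $k\geq1$ and $p\geq2$, we define the jet $J$ and the space $\W^s$ by
\[
Jf=\big((\ep\partial)^\alpha f\big)_{|\alpha|\leq k},\qquad \|f\|_s=\|Jf\|_{H^{s,p}}.
\]
For a sequence $g=(g_l)$, we set $\|g\|_s^2=\sum_l\|g_l\|_s^2$. By Mikhlin's theorem, $\|f\|_s$ is equivalent to $\|(1-\ep^2\Delta)^{k/2}f\|_{H^{s,p}}$. Hence the spaces $\W^s$ form a complex interpolation scale, uniformly in $\ep$. They are isomorphic to $L^p$, so the Burkholder--Davis--Gundy (BDG) inequality bounds stochastic integrals in $\W^s$ in terms of $\int\|g\|_s^2\dd t$.

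We expand $W$ in the real trigonometric basis. This gives $Q_\ep W=\sum_le_l\beta_l$, where the $\beta_l$ are independent Brownian motions and each $e_l$ is a basis function multiplied by the corresponding $\pi_n$. We use the completed filtration of $W$.

The Lam\'e operator is $L\bu=\nabla\cdot S(\bu)=\mu\Delta\bu+(\mu+\lambda)\nabla(\nabla\cdot\bu)$, and $\nu=2\mu+\lambda>0$. The operators $L^{-1}$ and $\Delta^{-1}$ act on functions of zero mean. Outside Appendix~\ref{app:reg}, constants $C$ do not depend on $N$.

\section{Reformulation of the LLNS system}\label{s:reform}

We first introduce the regularised equation. Let $y=(\bu,\Theta)$ and $Y=(\rho,y)$. Since $\partial_\Theta e>0$, the map $Y\mapsto U$ is a diffeomorphism onto its image. By It\^o's formula,~\eqref{llns} is equivalent to
\begin{equation}\label{prim}
\partial_t\rho=-\bu\cdot\nabla\rho-\rho\nabla\cdot\bu,\qquad
\mathrm{d}y=\big[B(Y)y+H(x,Y,\nabla Y)\big]\dd t+\sum_l\sigma_l\dd\beta_l.
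\end{equation}
Here $H$ is smooth and contains the It\^o corrections, and
\[
B(Y)=\mathrm{diag}\Big(\frac1\rho L,\ \frac{\kappa}{\rho\,\partial_\Theta e}\Delta\Big),\qquad
\sigma_l=\frac1{\sqrt N}\Big(\frac{\nabla\cdot\bs_l}{\rho},\ \frac{\bs_l:\nabla\bu+\nabla\cdot\bq_l}{\rho\,\partial_\Theta e}\Big),
\]
where $\bs_l,\bq_l$ are $\bs,\bq$ with $e_l$ in place of $(\xi,\xi')$. The coefficient $\sigma_l$ does not contain $\nabla\rho$. More precisely, for $Y$ in a compact set,
\begin{equation}\label{sigma}
\sigma_l=\sigma_l^0(x,Y)+\sigma_l^1(x,Y)\nabla y,\qquad \sum_l|\sigma_l^1|^2\leq C\eta^2.
\end{equation}

Let $Z=Y-\bar Y=(Z^0,Z')$, with $Z'=(Z^u,Z^\Theta)$. Its drift is $\bar BZ+\mathcal{N}(Z)$, where $\bar BZ=(0,B(\bar Y)Z')$ and
\[
\mathcal{N}(Z)=\Big(-\bu\cdot\nabla Z^0-\rho\nabla\cdot Z^u+H_0(t,x,Z),\ \ \big(B(Y)-B(\bar Y)\big)Z'+H_1(t,x,Z,\nabla Z)\Big)
\]
for smooth functions $H_0,H_1$. Fix $c_0>0$ with $2c_0<\min\{\bar\rho,\bar\Theta\}$. Let $\chi(Z)\in[0,1]$ be a Lipschitz function of $\|Z\|_{L^\infty}+\ep\|\nabla Z\|_{L^\infty}$, equal to one if this norm is at most $c_0$ and to zero if it is at least $2c_0$. The regularised equation is
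\begin{equation}\label{reg}
\mathrm{d}Z=\big[\bar BZ+\chi(Z)\mathcal{N}(Z)\big]\dd t+\chi(Z)\sum_l(0,\sigma_l)\dd\beta_l,\qquad Z(0)=0.
\end{equation}

\begin{lemma}\label{lem:reg}
For $N$ large enough,~\eqref{reg} has an adapted solution on $[0,T]$ which is continuous in every $H^n$ and is a measurable function of $W$. Any solution with this regularity, defined up to a stopping time, agrees with it.
\end{lemma}

The proof is in Appendix~\ref{app:reg}. We define
\[
\tau_*=T\wedge\inf\{t:\|Z(t)\|_{L^\infty}+\ep\|\nabla Z(t)\|_{L^\infty}\geq c_0\}.
\]
On $[0,\tau_*]$, the process $\bar Y+Z$ defines a local solution $U$ of~\eqref{llns}. Any other local solution solves~\eqref{reg} until its own exit time, so the uniqueness in Theorem~\ref{thm:1} follows. It remains to prove~\eqref{main}.

For estimates which are uniform in $N$ we use the conservative form. Set
\[
w=U-\bar U=(w^\rho,w^j,w^E),\qquad \bv=\bu-\bar\bu,\qquad g_l=N^{-1/2}\Sigma(U)e_l.
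\]
Then
\begin{equation}\label{w}
\mathrm{d}w+Aw\dd t=\nabla\cdot G(w)\dd t+\sum_l\nabla\cdot g_l\dd\beta_l,\qquad w(0)=0,
\end{equation}
where $G$ and $g_l$ have zero mass component. The flux $\kappa(\Theta)\nabla\Theta$ is a gradient, $S$ has constant coefficients, and
\[
S(\bv)\bv=\tfrac12\mu\nabla|\bv|^2+\mu\nabla\cdot(\bv\otimes\bv)+(\lambda-\mu)\,\bv\,\nabla\cdot\bv.
\]
If $d=1$, the last term is also a derivative. Therefore
\begin{equation}\label{G}
G(w)=G_0(t,x,w)+\sum_{i=1}^d\partial_i\big[G_i(t,x,w)\big]+\iota(\lambda-\mu)\,(0,0,\bv\,\nabla\cdot\bv),
\end{equation}
where $G_0,\dots,G_d$ are smooth and vanish to second order at $w=0$.

Finally, we remove the large term $\nabla\cdot\bv$ from the continuity equation. The first two equations of~\eqref{llns} give
\begin{align}
(\partial_t+\bu\cdot\nabla)\log(\rho/\bar\rho)&=-\nabla\cdot\bv-\bv\cdot\nabla\log\bar\rho,\nonumber\\
\mathrm{d}w^j&=\big[L\bv-\nabla\cdot(\Pi-\bar\Pi)\big]\dd t+\sum_l\nabla\cdot g_l^j\dd\beta_l.\label{mom}
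\end{align}
Define $\psi=\nu\log(\rho/\bar\rho)+\Delta^{-1}\nabla\cdot w^j$. This variable is taken from the deterministic theory of the effective viscous flux~\cite{Des,Hoff,Lions}. Since $\Delta^{-1}\nabla\cdot L\bv=\nu\nabla\cdot\bv$, it satisfies
\begin{equation}\label{psi}
\mathrm{d}\psi+\bu\cdot\nabla\psi\dd t=f\dd t+\sum_l\mathcal{R}g_l^j\dd\beta_l,\qquad\psi(0)=0,
\end{equation}
where $\mathcal{R}=\Delta^{-1}\nabla\cdot\nabla\cdot$ is an operator of order zero and
\[
f=-\nu\,\bv\cdot\nabla\log\bar\rho+\bu\cdot\nabla\Delta^{-1}\nabla\cdot w^j-\mathcal{R}(\Pi-\bar\Pi).
\]

\section{Main technical results for the proof of Theorem~\ref{thm:1}}\label{s:tech}

Fix $k\geq1$, $\gamma\in(0,1/8)$ and $p>2(d+6)/\gamma$, and set
\[
s_1=\frac\iota2+\gamma,\qquad s_2=\frac\iota2+2\gamma,\qquad r=\frac\gamma2,\qquad h=\frac12+\frac r4,\qquad \delta=N^\gamma\eta\,\ep^{-s_2}.
\]
By~\eqref{scaling}, we may take $\gamma$ so small that $\delta\leq N^{-\gamma}$. From now on $N$ is large.

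Let $X_t$ be the flow of $\bu$, and define
\[
\mathcal{I}(t,x)=\int_0^t(J\nabla\bv)(t',X_{t'}(x))\dd t'.
\]
We write $[\mathcal{I}]_t$ for its H\"older seminorm in $C^h([0,t];L^\infty)$. Since $\mathcal{I}$ is $C^1$ in time, $[\mathcal{I}]_t$ is continuous in $t$ and starts from zero. We localise with the stopping time
\begin{equation}\label{tau}
\tau=\tau_*\wedge\inf\{t:\|w(t)\|_{s_1}\geq\delta\}\wedge\inf\{t:[\mathcal{I}]_t\geq1\}.
\end{equation}

\subsection{Bounds on the trace of the noise and on the nonlinear terms}

\begin{lemma}\label{lem:nl}
Set $n_{s_2}=\eta\ep^{-s_2}$ and $n_0=\eta+\iota\delta^2$. On $[0,\tau]$ we have
\begin{equation}\label{small}
\|g\|_{s_1}+\|\bv\|_{s_1}+\|\Pi-\bar\Pi\|_{s_1}\leq C\delta,
\end{equation}
and, for $s\in\{0,s_2\}$,
\begin{gather}
\|g\|_s+\|\nabla\cdot G(w)\|_{s-2}\leq C(\delta\|w\|_s+n_s),\label{nl1}\\
\|f\|_s\leq C\|w\|_s,\qquad \|w^\rho\|_s\leq C(\|\psi\|_s+\|w\|_{s-1}).\label{nl2}
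\end{gather}
\end{lemma}

\begin{proof}
The trigonometric basis is uniformly bounded. For $s\geq0$, assumption~\eqref{kernel} therefore gives the trace bound
\begin{equation}\label{trace}
\frac1N\sum_l\|e_l\|_s^2\leq\frac CN\sum_{n\in\mathbb{Z}^d}\pi_n^2(1+\ep|n|)^{2k}(1+|n|)^{2s}\leq\frac{C}{N\ep^{d+2s}}=C\eta^2\ep^{-2s}.
\end{equation}
We split $\Sigma(U)=\Sigma(\bar U)+(\Sigma(U)-\Sigma(\bar U))$ and apply Lemma~\ref{lem:prod}(i)--(ii). For $s\in\{0,s_1,s_2\}$, this yields
\[
\|g\|_s\leq C(\eta\ep^{-s}+\eta\ep^{-s_1}\|w\|_s).
\]
The bounds on $g$ follow, because $\eta\ep^{-s_1}\leq\delta$.

The quantities $\bv$, $\Pi-\bar\Pi$ and $\log(\rho/\bar\rho)$ are smooth functions of $(t,x,w)$ which vanish at $w=0$. The same lemma thus gives the rest of~\eqref{small} and the bound on $f$. Applied to $w^\rho$ as a function of $\log(\rho/\bar\rho)$, it gives $\|w^\rho\|_s\leq C\|\log(\rho/\bar\rho)\|_s$. With the definition of $\psi$, this completes~\eqref{nl2}.

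In~\eqref{G}, Lemma~\ref{lem:prod}(ii) gives $\|G_i\|_s\leq C\delta\|w\|_s$ for $0\leq i\leq d$. If $\iota=1$, then $s_1>1/2+d/p$, and Lemma~\ref{lem:prod}(iii) gives
\[
\|\bv\,\nabla\cdot\bv\|_{s_2-1}\leq C\delta\|w\|_{s_2},\qquad
\|\bv\,\nabla\cdot\bv\|_{-1}\leq C\|\bv\,\nabla\cdot\bv\|_{s_1-1}\leq C\delta^2.
\]
This proves~\eqref{nl1}.
\end{proof}

\subsection{Regularity of the flow}

\begin{lemma}\label{lem:flow}
On $[0,\tau]$ we have $|\nabla X_t|+|(\nabla X_t)^{-1}|\leq C$. Moreover, $\E[\mathcal{I}]_\tau^p\leq C\delta^p$.
\end{lemma}

\begin{proof}
\emph{Step 1: Lipschitz bounds.} We have $\partial_t\nabla X=(\nabla\bar\bu+\nabla\bv)(t,X_t)\nabla X$. Since $\nabla\bar\bu$ is bounded and $[\mathcal{I}]_\tau\leq1$, the first claim follows from Lemma~\ref{lem:young}. Composition with $X_t$ is therefore uniformly bounded on $L^p$ and $H^{1,p}$, and by interpolation on $H^{r,p}$.

\emph{Step 2: Splitting of frequencies.} Fix $0\leq t_1<t_2\leq T$, and set $\ell=t_2-t_1$ and $\Lambda=\ell^{-1/2}$. Let $S_\Lambda$ be a smooth Fourier cut-off, equal to one for $|n|\leq\Lambda$ and to zero for $|n|\geq2\Lambda$. Applying $K=(1-S_\Lambda)J\nabla L^{-1}$ to~\eqref{mom}, we get
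\[
(1-S_\Lambda)J\nabla\bv\dd t=\mathrm{d}(Kw^j)+K\nabla\cdot(\Pi-\bar\Pi)\dd t-\sum_lK\nabla\cdot g_l^j\dd\beta_l.
\]
We evaluate this along $X_t$. No It\^o--Wentzell correction appears, because $X$ is $C^1$ in time. Hence
\begin{align*}
\mathrm{d}\mathcal{I}={}&(S_\Lambda J\nabla\bv)\circ X\dd t+\mathrm{d}\big[(Kw^j)\circ X\big]\\
&+\big(K\nabla\cdot(\Pi-\bar\Pi)-\bu\cdot\nabla Kw^j\big)\circ X\dd t-\sum_l(K\nabla\cdot g_l^j)\circ X\dd\beta_l.
\end{align*}

\emph{Step 3: Increments.} The operator $K$ acts on jets with order $-1$. Also, $H^{r,p}$ is an algebra and $2r\leq s_1$. On $[0,\tau]$, it follows from~\eqref{small} that
\begin{gather*}
\|S_\Lambda J\nabla\bv\|_{H^{r,p}}\leq C\delta\Lambda^{1-r},\qquad
\|Kw^j\|_{H^{r,p}}\leq C\delta\Lambda^{-1-r},\\
\|K\nabla\cdot(\Pi-\bar\Pi)-\bu\cdot\nabla Kw^j\|_{H^{r,p}}\leq C\delta,\qquad
\sum_l\|K\nabla\cdot g_l^j\|^2_{H^{r,p}}\leq C\delta^2\Lambda^{-2r}.
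\end{gather*}
Step 1 and the BDG inequality now give
\[
\big(\E\|\mathcal{I}(t_2\wedge\tau)-\mathcal{I}(t_1\wedge\tau)\|^p_{H^{r,p}}\big)^{1/p}
\leq C\delta\big(\ell\Lambda^{1-r}+\Lambda^{-1-r}+\ell+\ell^{1/2}\Lambda^{-r}\big)\leq C\delta\,\ell^{(1+r)/2}.
\]
We have $(1+r)/2-1/p>h$ and $H^{r,p}\subset L^\infty$, so Kolmogorov's continuity theorem concludes the proof.
\end{proof}

\subsection{Transport and parabolic estimates}

\begin{lemma}\label{lem:tr}
Let $s\in[0,1]$ and $t\leq T$, and let $\tau'\leq\tau$ be a stopping time. Then
\[
\E\|\psi(t\wedge\tau')\|_s^p\leq C\,\E\int_0^{t\wedge\tau'}\big(\|f\|_s^p+\|g\|_s^p\big)\dd t'.
\]
\end{lemma}

\begin{proof}
Set $\bu=0$ after $\tau'$. For progressive processes $a$ and $b=(b_l)$, smooth in space, let $\phi$ solve the linear equation
\[
\mathrm{d}\phi+\bu\cdot\nabla\phi\dd t=a\dd t+\sum_lb_l\dd\beta_l,\qquad\phi(0)=0.
\]
Let $\mathcal{J}$ be either $J$ or $J\nabla$, and set $z(t,x)=(\mathcal{J}\phi)(t,X_t(x))$. By Leibniz's rule,
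\[
\mathrm{d}z=Mz\dd t+(\mathcal{J}a)\circ X\dd t+\sum_l(\mathcal{J}b_l)\circ X\dd\beta_l.
\]
Each commutator term contains a factor $\ep^{|\alpha|-1}\partial^\alpha\bu$ with $1\leq|\alpha|\leq k+1$, multiplied by a component of $\mathcal{J}\phi$. The entries of $M$ are therefore linear combinations of those of $(J\nabla\bu)\circ X$, with coefficients independent of $\ep$.

Since $[\mathcal{I}]_\tau\leq1$, Lemma~\ref{lem:young} bounds the fundamental matrix $\Gamma$ of $M$, and its inverse, by a deterministic constant. We write
\[
z(t)=\Gamma(t)\int_0^t\Gamma^{-1}\Big((\mathcal{J}a)\circ X\dd t'+\sum_l(\mathcal{J}b_l)\circ X\dd\beta_l\Big).
\]
We apply the BDG inequality for each $x$, integrate in $x$, and change variables using Lemma~\ref{lem:flow}. With Minkowski's inequality, this gives
\[
\E\|\phi(t)\|_s^p\leq C\,\E\int_0^t\big(\|a\|_s^p+\|b\|_s^p\big)\dd t'
\]
for $s=0$ and $s=1$. The linear map $(a,b)\mapsto\phi(t)$ extends by density, and complex interpolation gives the same bound for $0<s<1$. We apply it to~\eqref{psi}, with the sources set to zero after $\tau'$.
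\end{proof}

\begin{lemma}\label{lem:par}
For $s$, $t$ and $\tau'$ as in Lemma~\ref{lem:tr},
\[
\E\int_0^{t\wedge\tau'}\|w\|_s^p\dd t'\leq C\,\E\int_0^{t\wedge\tau'}\big(\|w^\rho\|_s^p+\|w\|_{s-1}^p+\|\nabla\cdot G(w)\|_{s-2}^p+\|g\|_s^p\big)\dd t'.
\]
\end{lemma}

\begin{proof}
The operator $A$ has smooth coefficients. Up to first-order terms, the momentum component of $-Aw$ is $\bar\rho^{-1}Lw^j$ plus a second-order operator applied to $w^\rho$. Likewise, the energy component is a positive multiple of $\Delta w^E$ plus a second-order operator applied to $(w^\rho,w^j)$.

We apply $J$ to~\eqref{w}. The first-order terms and the commutator $[J,A]w$ are bounded in $H^{s-2,p}$ by $C\|w\|_{s-1}$. We then use Lemma~\ref{lem:mr}, first for $Jw^j$ and then for $Jw^E$. All remaining terms are treated as sources and set to zero after $\tau'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:1}}\label{s:proof1}

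We keep the parameters of Section~\ref{s:tech}, and let $s\in\{0,s_2\}$.

\emph{Step 1: An integrated bound.} Let $\tau'$ be the minimum of $\tau$ and the first time at which $\|w\|_{s_2}\geq R$. Then $\mathcal{H}(t)=\E\int_0^{t\wedge\tau'}\|w\|_s^p\dd t'$ is finite. We claim that
\begin{equation}\label{low}
\E\|\psi(t\wedge\tau')\|_s^p+\E\|w(t\wedge\tau')\|_{s-2}^p\leq C(\mathcal{H}(t)+n_s^p).
\end{equation}
For the first term, this follows from Lemmas~\ref{lem:nl} and~\ref{lem:tr}. For the second, we integrate~\eqref{w} in time and use~\eqref{nl1} and the BDG inequality.

For every $a>0$, we have $\|w\|_{s-1}^p\leq a\|w\|_s^p+C_a\|w\|_{s-2}^p$. Inserting this,~\eqref{nl1},~\eqref{nl2} and~\eqref{low} into Lemma~\ref{lem:par}, we find
\[
\mathcal{H}(t)\leq C(a+\delta^p)\mathcal{H}(t)+C_a\int_0^t\mathcal{H}(t')\dd t'+C_an_s^p.
\]
We choose $a$ small, absorb the first term and apply Gronwall's lemma. Letting $R\to\infty$, we obtain
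\begin{equation}\label{int}
\E\mathcal{A}^p\leq Cn_s^p,\qquad\text{where }\ \mathcal{A}=\|w\|_{L^p(0,\tau;\W^s)}.
\end{equation}

\emph{Step 2: A bound uniform in time.} By~\eqref{w},~\eqref{nl1} and~\eqref{int}, together with the BDG and H\"older inequalities,
\[
\E\|w(t_2\wedge\tau)-w(t_1\wedge\tau)\|_{s-2}^p\leq C|t_2-t_1|^{p/2-1}n_s^p.
\]
Let $\mathcal{B}$ be the H\"older seminorm of $w$ in $C^{1/3}([0,\tau];\W^{s-2})$. As $p>12$, Kolmogorov's theorem gives $\E\mathcal{B}^p\leq Cn_s^p$.

Extend $w$ by zero to negative times, and let $w_i$, $i\geq0$, be its Littlewood--Paley blocks. For $t\leq\tau$, we compare $w_i(t)$ with its average over $[t-2^{-6i},t]$. This gives
\[
\|w_i(t)\|_0\leq C2^{-is}\big(2^{6i/p}\mathcal{A}+\mathcal{B}\big).
\]
Since $6/p<\gamma$, we can sum over $i$ with the weights $2^{i(s-\gamma)}$. Hence
\begin{equation}\label{sup}
\E\sup_{t\leq\tau}\|w(t)\|_{s-\gamma}^p\leq Cn_s^p.
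\end{equation}

\emph{Step 3: The regularisation does not act.} We use~\eqref{sup} with $s=s_2$, noting that $s_2-\gamma=s_1$ and $n_{s_2}=N^{-\gamma}\delta$. By Chebyshev's inequality and Lemma~\ref{lem:flow}, the event
\[
\sup_{t\leq\tau}\|w(t)\|_{s_1}<\delta,\qquad[\mathcal{I}]_\tau<1
\]
has probability at least $1-CN^{-\gamma p}$. On this event $\tau=\tau_*$, by~\eqref{tau} and continuity. Moreover, $k\geq1$ and $s_1>d/p$, so
\[
\|Z(\tau)\|_{L^\infty}+\ep\|\nabla Z(\tau)\|_{L^\infty}\leq C\delta<c_0.
\]
Therefore $\tau=\tau_*=T$.

\emph{Step 4: The amplitude.} By Bernstein's inequality, applied separately to the frequencies below and above $1/\ep$,
\[
\max_{|\alpha|\leq k-1}\|(\ep\partial)^\alpha w\|_{L^\infty}\leq C\ep^{-\gamma-d/p}\|w\|_{-\gamma}.
\]
We now use~\eqref{sup} with $s=0$, and recall that $\ep^{-1}\leq N$. Outside an event of probability $CN^{-\gamma p}$, the right-hand side is bounded on $[0,\tau]$ by
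\[
CN^{3\gamma}(\eta+\iota\delta^2)\leq CN^{9\gamma}(\eta+\iota\eta^2/\ep).
\]
Since $k$ is arbitrary, $\gamma$ is arbitrarily small and $p$ is arbitrarily large, this proves~\eqref{main}.\qed

\section{Proof of Theorem~\ref{thm:2}}\label{s:proof2}

Our bound $\eta^2/\ep$ on the nonlinear flux $G(w)$ can be much larger than $N^{-1/2}$. We show that the random part of this flux is nevertheless negligible. We use the Hilbert norms $|f|_i^2=\sum_{|\alpha|\leq i}\|(\ep\partial)^\alpha f\|_{L^2}^2$.

\begin{lemma}\label{lem:l2}
Let $z$ be smooth in space, with $z(0)=0$, and suppose that
\[
\mathrm{d}z+Az\dd t=\nabla\cdot a\dd t+\sum_l\nabla\cdot b_l\dd\beta_l
\]
up to a stopping time $\sigma\leq T$. If $a$ has zero mass component, then
\[
\E\sup_{t\leq\sigma}|z|_i^2\leq C\,\E\int_0^\sigma\Big(|a|_i^2+\sum_l|\nabla\cdot b_l|_i^2\Big)\dd t.
\]
In addition, the solution of $\partial_{t'}\Phi=A^*\Phi$ on $[0,t]$ with $\Phi(t)=\varphi$ satisfies $\sup_{t'}\|\Phi(t')\|_{H^2}\leq C\|\varphi\|_{H^2}$.
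\end{lemma}

\begin{proof}
Set $(z^0,z')=(\partial Y/\partial U)(\bar U)z$. This smooth change of unknown turns $\partial_t+A$ into the linearisation of the noise-free form of~\eqref{prim}. The equation for $z^0$ consists of transport by $\bar\bu$, first-order terms in $z'$ and terms of order zero. It does not contain $a$. The equation for $z'$ has principal part $B(\bar Y)$, and its other terms have order at most one.

We apply It\^o's formula to $|z^0|_i^2+|z'|_i^2$ and integrate by parts. The drift is at most
\[
-c|\nabla z'|_i^2+C(|z|_i+|a|_i)(|z|_i+|\nabla z'|_i)+C\sum_l|\nabla\cdot b_l|_i^2.
\]
The Young, BDG and Gronwall inequalities give the first claim. The adjoint system has the same structure, so the same computation with $\ep=1$ and $i=2$ gives the second.
\end{proof}

\emph{Step 1: Decomposition.} Since $\theta>d+2$, we may assume that $\gamma$ is so small that $\omega=N^\gamma\eta/\ep\leq N^{-\gamma}$. Set $D=10$, fix an integer $k\geq D/\gamma$, and define
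\[
\sigma=\tau_*\wedge\inf\Big\{t:\max_{|\alpha|\leq k}\|(\ep\partial)^\alpha w(t)\|_{L^\infty}\geq N^\gamma\eta\Big\}.
\]
Theorem~\ref{thm:1} gives $\Prob(\sigma<T)\leq CN^{-D}$.

Fix $t\leq T$ and a smooth $\varphi$ with $\|\varphi\|_{H^2}=1$. With $\Phi$ as in Lemma~\ref{lem:l2}, set
\[
F=\int_0^{t\wedge\sigma}\langle G(w),\nabla\Phi\rangle\dd t',\qquad
\mathcal{M}=\int_0^{t\wedge\sigma}\langle\Sigma(U)Q_\ep\dd W,\nabla\Phi\rangle.
\]
By~\eqref{G}, we have $|F|\leq CN^{2\gamma}\eta^2/\ep\leq1$. By~\eqref{w},
\begin{equation}\label{dec}
\langle w(t),\varphi\rangle\mathbf{1}_{\tau_*=T}=-F-N^{-1/2}\mathcal{M}+R,
\end{equation}
where $R$ vanishes on $\{\sigma=T\}$ and has bounded fourth moment. Thus $\E R^2\leq CN^{-D/2}$. Taking expectations in~\eqref{dec} proves the bound on $m_N$.

The solution of~\eqref{linear} is given by $\langle V(t),\varphi\rangle=-\int_0^t\langle\Sigma(\bar U)\dd W,\nabla\Phi\rangle$. It\^o's isometry and~\eqref{kernel} therefore yield
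\begin{equation}\label{mart}
\E|\mathcal{M}+\langle V(t),\varphi\rangle|^2\leq C(N^{2\gamma}\eta^2+\ep^2+N^{-D}).
\end{equation}

\emph{Step 2: A coupling.} We estimate $\Var F$ by a Girsanov coupling, of the kind used to prove transport inequalities in~\cite{DGW}. Write
\[
F-\E F=\int_0^T\langle\phi,\mathrm{d}W\rangle,\qquad\text{so that}\quad \E\int_0^T\|\phi\|_{L^2}^2\dd t'=\Var F.
\]
Let $\mathbb{Q}$ be the probability measure with density $1+(F-\E F)/4\in[1/2,3/2]$ with respect to $\Prob$. By Girsanov's theorem, $\tilde W=W-\int\tilde\phi\dd t'$ is a cylindrical Wiener process under $\mathbb{Q}$, for an adapted process $\tilde\phi$ with $\|\tilde\phi\|_{L^2}\leq\|\phi\|_{L^2}$.

Let $\tilde U,\tilde w,\tilde\sigma,\tilde F$ be built from $\tilde W$ as $U,w,\sigma,F$ are built from $W$. Then $\E_{\mathbb{Q}}\tilde F=\E F$, and so
\begin{equation}\label{var}
\Var F=4\,\E_{\mathbb{Q}}[F-\tilde F],\qquad\mathbb{Q}(\sigma\wedge\tilde\sigma<T)\leq CN^{-D}.
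\end{equation}

\emph{Step 3: The variance.} Up to time $\sigma\wedge\tilde\sigma$,the difference $z=w-\tilde w$ solves the equation of Lemma~\ref{lem:l2} under $\mathbb{Q}$, driven by $\tilde W$, with
\[
a=G(w)-G(\tilde w)+N^{-1/2}\Sigma(U)Q_\ep\tilde\phi,\qquad b_l=N^{-1/2}\big(\Sigma(U)-\Sigma(\tilde U)\big)e_l.
\]
For $i<k$, Leibniz's rule,~\eqref{G},~\eqref{kernel} and the definition of $\sigma$ give
\begin{equation}\label{diff}
|G(w)-G(\tilde w)|_i^2+\sum_l|\nabla\cdot b_l|_i^2\leq C\omega^2|z|_{i+1}^2,\qquad
|\Sigma(U)Q_\ep\tilde\phi|_i\leq C\|\tilde\phi\|_{L^2}.
\end{equation}
Set $\mathcal{Z}_i=(\E_{\mathbb{Q}}\sup_{t'\leq\sigma\wedge\tilde\sigma}|z|_i^2)^{1/2}$. Lemma~\ref{lem:l2} shows that
\[
\mathcal{Z}_i\leq C(\Var F/N)^{1/2}+C\omega\,\mathcal{Z}_{i+1}\quad\text{for }i<k,
\]
while $\mathcal{Z}_k\leq C$ by the definition of the stopping times. Iterating, we find $\mathcal{Z}_1\leq C(\Var F/N)^{1/2}+C\omega^{k-1}$. We now use~\eqref{var} and~\eqref{diff} with $i=0$ to obtain
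\[
\Var F\leq C\omega\mathcal{Z}_1+CN^{-D}\leq C\omega(\Var F/N)^{1/2}+CN^{-D}.
\]
Hence $\Var F\leq C(\omega^2/N+N^{-D})$.

\emph{Step 4: Conclusion.} We subtract the expectation in~\eqref{dec} and multiply by $\sqrt N$. By~\eqref{mart} and Step 3,
\[
\E|\langle V_N(t)-V(t),\varphi\rangle|^2\leq C(\omega^2+\ep^2)\|\varphi\|_{H^2}^2.
\]
We sum over the trigonometric basis with the weights $(1+|n|)^{-2b}$. The sum converges because $b>d/2+2$. As $\gamma$ is arbitrarily small, the proof is complete.\qed

\appendix

\section{Solution of the regularised equation}\label{app:reg}

We prove Lemma~\ref{lem:reg}. The method, a Galerkin scheme with a cut-off, is standard; compare~\cite{BFH}. In this appendix, $\|\cdot\|_{(n)}$ and $\langle\cdot,\cdot\rangle_{(n)}$ are the norm and inner product of $H^n$, defined as sums over $|\alpha|\leq n$. Constants $C$ may depend on $N$ and $n$, but $c_1$ and $C_1$ depend on neither. We write $\mathcal{D}(Z)$ for the drift in~\eqref{reg}.

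\emph{Step 1: Growth.} Wherever $\chi>0$, the function $Z$ is bounded in $W^{1,\infty}$ and $Y$ stays in a fixed compact set of positive densities and temperatures. We use Moser's composition and commutator estimates~\cite[Proposition 2.1]{Majda}, which rest on the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|\partial^\alpha a\,\partial^{\alpha'}b\|_{L^2}\leq C\big(\|a\|_{L^\infty}\|b\|_{(m)}+\|b\|_{L^\infty}\|a\|_{(m)}\big),\qquad|\alpha|+|\alpha'|=m.
\end{equation}

The second-order part of $\mathcal{D}$ is $(1-\chi)B(\bar Y)+\chi B(Y)$. It consists of $L$ and $\Delta$, multiplied by functions $a$ which are bounded below independently of $N$. When we differentiate $n$ times, we move one derivative onto the test function. The remaining commutator is a sum of terms $\partial^\alpha\nabla a\,\partial^{\alpha'}\nabla Z'$ with $|\alpha|+|\alpha'|\leq n-1$, and~\eqref{gn} bounds these in $L^2$ by $C(1+\|Z\|_{(n)})$. The same bound holds for $H_0$ in $H^n$ and for $H_1$ in $H^{n-1}$.

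In the transport term we integrate by parts. The term $\rho\nabla\cdot Z^u$ is bounded in $H^n$ by $C(\|\nabla Z'\|_{(n)}+\|Z\|_{(n)})$. Young's inequality and~\eqref{sigma} then give
\begin{align*}
2\langle Z,\mathcal{D}(Z)\rangle_{(n)}&\leq-2c_1\|\nabla Z'\|_{(n)}^2+C(1+\|Z\|_{(n)}^2),\\
\sum_l\|\chi\sigma_l\|_{(n)}^2&\leq C_1\eta^2\|\nabla Z'\|_{(n)}^2+C(1+\|Z\|_{(n)}^2).
\end{align*}
We take $N$ so large that $C_1\eta^2\leq c_1$.

\emph{Step 2: Differences.} Fix $n>d/2+2$, and let $Z,\tilde Z$ have $H^{n+3}$-norms at most $R$. Set $z=Z-\tilde Z$. By symmetry, we may assume that $\chi=\chi(Z)\geq\tilde\chi=\chi(\tilde Z)$. Then
\[
\mathcal{D}(Z)-\mathcal{D}(\tilde Z)=\bar Bz+(\chi-\tilde\chi)\mathcal{N}(Z)+\tilde\chi\big(\mathcal{N}(Z)-\mathcal{N}(\tilde Z)\big),
\]
and $|\chi-\tilde\chi|\leq C\|z\|_{(n)}$. Up to terms bounded by $C_R\|z\|_{(n)}$ in $H^n\times H^{n-1}$, this difference equals
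\[
\Big(-\tilde\chi(\bu\cdot\nabla z^0+\rho\nabla\cdot z^u),\ \ \big[(1-\tilde\chi)B(\bar Y)+\tilde\chi B(Y)\big]z'\Big).
\]
In the same way, the difference of the noise coefficients equals $\tilde\chi\sigma_l^1\nabla z'$, up to terms bounded by $C_R\|z\|_{(n)}$ in $\ell^2(H^n)$. As in Step 1,
\begin{equation}\label{mono}
\begin{aligned}
2\langle z,\mathcal{D}(Z)-\mathcal{D}(\tilde Z)\rangle_{(n)}&\leq-2c_1\|\nabla z'\|_{(n)}^2+C_R\|z\|_{(n)}^2,\\
\sum_l\|\chi\sigma_l-\tilde\chi\tilde\sigma_l\|_{(n)}^2&\leq c_1\|\nabla z'\|_{(n)}^2+C_R\|z\|_{(n)}^2.
\end{aligned}
\end{equation}

\emph{Step 3: Galerkin approximation.} Let $Z_m$ solve the projection of~\eqref{reg} onto the wave numbers of modulus at most $m$. By Step 1 and the BDG and Gronwall inequalities, $Z_m$ exists on $[0,T]$, and $\sup_m\E\sup_t\|Z_m\|_{(n)}^2<\infty$ for every $n$.

Until $Z_m$ or $Z_{m'}$ leaves the ball of radius $R$ in $H^{n+3}$, the projection errors are at most $C_R/(m\wedge m')$ in $H^n$. By~\eqref{mono}, the sequence $(Z_m)$ is thus Cauchy in probability in $C([0,T];H^n)$, for every large $n$. Its limit solves~\eqref{reg} and is a measurable function of $W$. Uniqueness follows from~\eqref{mono} with the same localisation.\qed

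\section{Technical lemmas}\label{app:tech}

The first lemma collects standard facts on fractional Sobolev spaces. Its constants do not depend on $\ep$.

\begin{lemma}\label{lem:prod}
Let $d/p<s_1<1$ and $s\in\{0\}\cup[s_1,1)$.
\begin{enumerate}
\item[(i)] We have $\|ab\|_s\leq C(\|a\|_{s_1}\|b\|_s+\|a\|_s\|b\|_{s_1})$.
\item[(ii)] Let $\mathcal{G}(t,x,z)$ be smooth near $z=0$ and vanish there to order $m\in\{1,2\}$. If $\|a\|_{s_1}$ is small enough, then $\|\mathcal{G}(t,\cdot,a)\|_s\leq C\|a\|_{s_1}^{m-1}\|a\|_s$.
\item[(iii)] If $s\geq s_1>1/2+d/p$, then $\|a\,\nabla b\|_{s-1}\leq C\|a\|_{s_1}\|b\|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the following facts from~\cite[Chapters 2, 4 and 5]{RS}. The space $H^{s_1,p}$ embeds in $C^{s_1-d/p}$. For $0\leq s<1$,
\[
\|ab\|_{H^{s,p}}\leq C(\|a\|_{L^\infty}\|b\|_{H^{s,p}}+\|a\|_{H^{s,p}}\|b\|_{L^\infty}),
\]
and $\|\mathcal{G}(t,\cdot,a)\|_{H^{s,p}}\leq C\|a\|_{H^{s,p}}$ when $\mathcal{G}$ vanishes at $z=0$ and $\|a\|_{L^\infty}$ is small. Finally, multiplication by a function in $C^{\beta}$ is bounded on $H^{s-1,p}$ if $\beta>|s-1|$.

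By Leibniz's rule, each component of $J(ab)$ is a sum of products of a component of $Ja$ and a component of $Jb$. This gives (i). It also gives (iii), because $s_1-d/p>1/2>1-s$.

For (ii), the formulae of Fa\`a di Bruno and Taylor express each component of $J\mathcal{G}(t,\cdot,a)$ as a finite sum. Each summand is a smooth function of $(t,x,a)$, multiplied by a non-negative power of $\ep$ and by at least $m$ components of $Ja$. The product and composition estimates above then apply.
\end{proof}

\begin{lemma}\label{lem:young}
Let $h\in(1/2,1)$, and let $M$ be a bounded matrix-valued function on $[0,T]$ such that $|\int_{t_1}^{t_2}M\dd t|\leq K|t_2-t_1|^h$ for all $t_1,t_2$. Then the solution of $\dot\Gamma=M\Gamma$, $\Gamma(0)=I$, satisfies $|\Gamma|+|\Gamma^{-1}|\leq C(K,h,T)$.
\end{lemma}

\begin{proof}
Let $[\Gamma]$ be the $h$-H\"older seminorm of $\Gamma$ on $[t_0,t_0+\ell]$. Young's inequality~\cite{Young} states that, for $t_1,t_2$ in this interval,
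\[
\Big|\int_{t_1}^{t_2}M(t)\big(\Gamma(t)-\Gamma(t_1)\big)\dd t\Big|\leq C_hK[\Gamma]\,|t_2-t_1|^{2h}.
\]
Hence $[\Gamma]\leq K|\Gamma(t_0)|+(1+C_h)K\ell^h[\Gamma]$. If $(1+C_h)K\ell^h\leq1/2$, it follows that $|\Gamma|\leq2|\Gamma(t_0)|$ on the interval, and we iterate. The transpose of $\Gamma^{-1}$ solves the same equation with $-M^T$ in place of $M$.
\end{proof}

The last lemma is the known stochastic maximal regularity estimate. See Krylov~\cite{Krylov} for scalar equations, and Agresti and Veraar~\cite{AV} for systems on the torus.

\begin{lemma}\label{lem:mr}
Let $\mathcal{P}$ be a second-order matrix differential operator with smooth coefficients on $[0,T]\times\T$, whose principal symbol is symmetric and uniformly positive definite on the unit sphere. Let $p\geq2$ and $s\in\mathbb{R}$, and let $a,b_l$ be progressive. The unique solution of
\[
\mathrm{d}z+\mathcal{P}z\dd t=a\dd t+\sum_lb_l\dd\beta_l,\qquad z(0)=0,
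\]
satisfies, for all $t\leq T$,
\[
\E\int_0^t\|z\|_{H^{s,p}}^p\dd t'\leq C\,\E\int_0^t\Big[\|a\|_{H^{s-2,p}}^p+\Big(\sum_l\|b_l\|_{H^{s-1,p}}^2\Big)^{p/2}\Big]\dd t'.
\]
\end{lemma}

\begin{thebibliography}{99}

\bibitem{AV} A. Agresti and M. Veraar. Stochastic maximal $L^p(L^q)$-regularity for second order systems with periodic boundary conditions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 60:413--430, 2024.

\bibitem{BGW} J. B. Bell, A. L. Garcia, and S. A. Williams. Numerical methods for the stochastic Landau--Lifshitz Navier--Stokes equations. \emph{Phys. Rev. E}, 76:016708, 2007.

\bibitem{BF} D. Breit and E. Feireisl. Stochastic Navier--Stokes--Fourier equations. \emph{Indiana Univ. Math. J.}, 69:911--975, 2020.

\bibitem{BFH} D. Breit, E. Feireisl, and M. Hofmanov\'a. \emph{Stochastically Forced Compressible Fluid Flows}. De Gruyter, 2018.

\bibitem{CSZ} F. Cornalba, T. Shardlow, and J. Zimmer. Well-posedness for a regularised inertial Dean--Kawasaki model for slender particles in several space dimensions. \emph{J. Differential Equations}, 284:253--283, 2021.

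\bibitem{Des} B. Desjardins. Regularity of weak solutions of the compressible isentropic Navier--Stokes equations. \emph{Comm. Partial Differential Equations}, 22:977--1008, 1997.

\bibitem{DFG} N. Dirr, B. Fehrman, and B. Gess. Conservative stochastic PDE and fluctuations of the symmetric simple exclusion process. arXiv:2012.02126.

\bibitem{DGW} H. Djellout, A. Guillin, and L. Wu. Transportation cost-information inequalities and applications to random dynamical systems and diffusions. \emph{Ann. Probab.}, 32:2702--2732, 2004.

\bibitem{Garcia} A. L. Garcia, J. B. Bell, A. Nonaka, I. Srivastava, D. Ladiges, and C. Kim. An introduction to computational fluctuating hydrodynamics. arXiv:2406.12157.

\bibitem{GHW} B. Gess, D. Heydecker, and Z. Wu. Landau--Lifshitz--Navier--Stokes equations: large deviations and relationship to the energy equality. arXiv:2311.02223.

\bibitem{GSW} B. Gess, M. Sauerbrey, and Z. Wu. The incompressible Navier--Stokes--Fourier system with thermal noise. arXiv:2603.26307.

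\bibitem{GWZ} B. Gess, Z. Wu, and R. Zhang. Higher order fluctuation expansions for nonlinear stochastic heat equations in singular limits. arXiv:2406.17892.

\bibitem{Hoff} D. Hoff. Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data. \emph{J. Differential Equations}, 120:215--254, 1995.

\bibitem{KRYZ} S. Kotitsas, M. Romito, Z. Yang, and X. Zhu. Gaussian fluctuations for the stochastic Landau--Lifshitz Navier--Stokes equation in dimension $D\geq2$. arXiv:2512.04567.

\bibitem{Krylov} N. V. Krylov. An analytic approach to SPDEs. In \emph{Stochastic Partial Differential Equations: Six Perspectives}, pages 185--242. Amer. Math. Soc., 1999.

\bibitem{LL} L. D. Landau and E. M. Lifshitz. Hydrodynamic fluctuations. \emph{Sov. Phys. JETP}, 5:512--513, 1957.

\bibitem{Lions} P.-L. Lions. \emph{Mathematical Topics in Fluid Mechanics. Vol. 2: Compressible Models}. Oxford University Press, 1998.

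\bibitem{Majda} A. Majda. \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}. Springer, 1984.

\bibitem{OS} J. M. Ortiz de Z\'arate and J. V. Sengers. \emph{Hydrodynamic Fluctuations in Fluids and Fluid Mixtures}. Elsevier, 2006.

\bibitem{RS} T. Runst and W. Sickel. \emph{Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations}. De Gruyter, 1996.

\bibitem{Young} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.}, 67:251--282, 1936.

\end{thebibliography}
\end{document}
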